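\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vsub}{\mathcal V_{\leq 1}}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}[1]{\bigl(#1\bigr)_+}

\title{A Short Proof That Probabilistic Powerdomains\\
Preserve Pointed FS-Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
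\maketitle

\begin{abstract}
Xi, Shen and Zhao settled the FS-domain form of the Jung--Tix problem by
showing that the subprobability and probability powerdomains of a pointed
FS-domain are again FS-domains. We give a short proof of their theorem
directly from the definitions.
\end{abstract}

\section{Introduction}

Pointed FS-domains form a Cartesian closed category \cite{Jung}. Whether
the probabilistic powerdomain preserves them is one form of the
Jung--Tix problem. Jung and Tix \cite{JungTix} proved that the
powerdomain is FS for finite trees and finite reversed trees.

Chen, Kou and Lyu \cite{ChenKouLyu} extended this to all finite posets,
and obtained a Cartesian closed subclass of the FS-domains that the
powerdomain preserves. The general case was then proved by Xi, Shen and
Zhao \cite[Theorem~1.1]{XSZ}. The purpose of this note is to give a
simpler proof of their result.

In the statement, $\Vsub(D)$ and $\Vone(D)$ are the dcpos of continuous
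valuations on $D$ of total mass at most one and exactly one,
respectively. A dcpo is \emph{pointed} if it has a least element $\bot$.
The other terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Xi, Shen and Zhao]\label{thm:main}
For every pointed FS-domain $D$, the dcpos $\Vsub(D)$ and $\Vone(D)$ are
FS-domains.
\end{theorem}

We would like to approximate a valuation $\mu$ by
$U\mapsto\max\{\mu(U)-\eta,0\}$ with $\eta>0$ small, but this function is
not modular. Our substitute is built in two steps. First, given a
threshold $t$, we delete the part of $\mu$ that lies in those members of
a fixed finite family of open sets whose mass is at most $t$. To restore
monotonicity in $\mu$, we add one and the same mass, of order $t$, at
each remaining point of a finite separator. Second, we average over
$t=2^{-1},\dots,2^{-K}$. An open set of mass $r$ is affected only by the
thresholds below $r$, so the average adds to it only a mass of order
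$r/K$, which rescaling absorbs.

The idea of suppressing light regions and compensating with finitely many
point masses is taken from \cite{XSZ}, and our average is a discrete
counterpart of the logarithmic weights used there. Squares of
approximants are used in \cite[Lemma~2.3]{XSZ}, following
\cite[Lemma~4.4]{ChenKouLyu}. Our choice of representatives in
Proposition~\ref{prop:sep} adapts \cite[Lemma~3.1]{XSZ}, and the passage
to $\Vone(D)$ is the usual retraction, found in both papers.

The simplification has two sources. With a single threshold and a uniform
compensation, monotonicity can be checked on each open set, for arbitrary
valuations at once. Moreover, our estimates are uniform in $\mu$, so the
approximants can be compared with each other directly. As a result we do
not need the profile decomposition, the integral estimates, the transport
lemma or the saturation lemma of \cite{XSZ}. Nor do we use the splitting
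lemma, the density of simple valuations, or the continuity of $\Vsub(D)$
\cite{Jones}.

Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas.
The approximants are constructed in Section~\ref{sec:construction}.
Section~\ref{sec:main} shows that they form a directed family and deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Directed sets are nonempty, and $x_i\uparrow x$ indicates an increasing
net with supremum $x$. Maps are compared pointwise, and powers of a map
are its iterates. We write $\up F$ for the upper set generated by $F$,
and $r_+=\max\{r,0\}$ for real $r$. ``Open'' always means Scott open, and
$\OO(D)$ is the lattice of open subsets of a dcpo $D$.

\begin{definition}
Let $f$ be a Scott-continuous self-map of a dcpo $X$. A finite set
$M\subseteq X$ is a \emph{separator} for $f$ if each $x\in X$ admits
$m\in M$ with $f(x)\leq m\leq x$. If $f$ has a separator, it is
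\emph{finitely separated}; in particular $f\leq\id_X$. We call $X$ an
\emph{FS-domain} if $\id_X$ is the supremum of a directed family of
finitely separated maps.
\end{definition}

The first lemma is standard (cf.\ \cite{Jung} and
\cite[Section~II-2]{Gierz}).

\begin{lemma}\label{lem:squares}
Let $g_j\uparrow\id_X$ be Scott-continuous self-maps of a dcpo $X$.
\begin{enumerate}
\item[\textup{(a)}] We have $g_j^2\uparrow\id_X$.
\item[\textup{(b)}] If $f:X\to X$ is finitely separated, then
$f^2\leq g_j$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $g_ig_j\leq g_k^2\leq\id_X$ for $k\geq i,j$, and
$\sup_i\sup_jg_i(g_j(x))=x$.

(b) Let $M$ be a separator for $f$, and let $y\in X$. Since $M$ is
finite, a single $m\in M$ satisfies $f(g_j(y))\leq m\leq g_j(y)$ for
cofinally many $j$. By continuity $f(y)\leq m$, so $f(y)\leq g_j(y)$ for
all large $j$. Choose one $j$ for which this holds at every $y\in M$.
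Given $x\in X$, take $y\in M$ with $f(x)\leq y\leq x$. Then
$f^2(x)\leq f(y)\leq g_j(y)\leq g_j(x)$.
\end{proof}

\begin{lemma}\label{lem:opens}
Let $f:D\to D$ have separator $M$. Then
\begin{equation}\label{eq:sandwich}
 f^{-1}(U)\subseteq\up(M\cap U)\subseteq U\qquad(U\in\OO(D)).
\end{equation}
Consequently there is a finite family $\LL\subseteq\OO(D)$, containing
$\varnothing$ and closed under unions, such that each open $U$ admits
$W\in\LL$ with $f^{-1}(U)\subseteq W\subseteq U$.
\end{lemma}
\begin{proof}
If $f(x)\in U$ and $f(x)\leq m\leq x$ with $m\in M$, then
$m\in M\cap U$. This gives the first inclusion, and the second holds
because $U$ is an upper set. Let $\LL$ consist of all unions of interiors
of sets $\up F$ with $F\subseteq M$. As $f^{-1}(U)$ is open, we may take
for $W$ the interior of $\up(M\cap U)$.
\end{proof}

By a \emph{valuation} on $D$ we mean a monotone map
$\mu:\OO(D)\to[0,\infty)$ that preserves directed unions and satisfies
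\[
 \mu(\varnothing)=0,\qquad \mu(U)+\mu(V)=\mu(U\cup V)+\mu(U\cap V).
\]
Examples are the Dirac valuations $\delta_x$, equal to $1$ on the open
sets containing $x$ and to $0$ on the others. Finite nonnegative linear
combinations of valuations are valuations. We put $E=\Vsub(D)$, the set
of valuations with $\mu(D)\leq1$. In both $E$ and $\Vone(D)$, the order
and directed suprema are pointwise on $\OO(D)$.

For a Scott-continuous $g:D\to D$, the formula
$g_*\mu(U)=\mu(g^{-1}(U))$ defines a valuation $g_*\mu$, and
$g_*:E\to E$ is Scott continuous. If $g\leq h$, then
$g^{-1}(U)\subseteq h^{-1}(U)$, so $g_*\leq h_*$. If $g_j\uparrow\id_D$,
then the sets $g_j^{-1}(U)$ increase to $U$, so
$(g_j)_*\mu\uparrow\mu$. We write $g^k_*$ for $(g^k)_*=(g_*)^k$.

Finally, for an open set $N$, the restriction of $\mu$ to the complement
of $N$ is
\begin{equation}\label{eq:restrict}
 \mu^N(U)=\mu(U\cup N)-\mu(N)=\mu(U)-\mu(U\cap N).
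\end{equation}
The first expression shows that $\mu^N$ is a valuation, and that
$\mu^N(U)=0$ when $U\subseteq N$. The second shows that $\mu^N$ decreases
as $N$ grows, and that $\mu(U)-\mu(N)\leq\mu^N(U)\leq\mu(U)$.

\section{Construction of the approximants}\label{sec:construction}

In this section $D$ is a nonempty dcpo and $f:D\to D$ is finitely
separated. Fix a separator $M$ and a family $\LL$ as in
Lemma~\ref{lem:opens}, and put
\[
 n=|\LL|,\qquad c=n^2|M|\geq n,\qquad \sigma=\sum_{m\in M}\delta_m.
\]
For $t>0$ and $\mu\in E$, define
\[
 N_t(\mu)=\bigcup\{W\in\LL:\mu(W)\leq t\},\qquad
 \kappa_t(\mu)=\sum_{W\in\LL}\min\{\mu(W),nt\}.
\]
Since $\LL$ is closed under unions and valuations are subadditive,
\begin{equation}\label{eq:small}
 N_t(\mu)\in\LL,\qquad \mu(N_t(\mu))\leq nt,\qquad
 \kappa_t(\mu)\leq n^2t.
\end{equation}
We delete the mass in $N_t(\mu)$ and compensate at the points of $M$
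outside it. Precisely, let
\[
 T_t(\mu)=f_*\bigl(f_*(\mu^N)+\kappa_t(\mu)\,\sigma^N\bigr),
 \qquad\text{where }N=N_t(\mu).
\]
This is a valuation, possibly of total mass greater than one. Its value
on an open set $U$ is
\begin{equation}\label{eq:T}
 T_t(\mu)(U)=\mu^N(f^{-1}(V))+\kappa_t(\mu)\,\sigma^N(V),
 \qquad\text{where }V=f^{-1}(U).
\end{equation}
Note that $\sigma^N(V)$ is the number of points of $M\cap V$ outside
$N$, and that $f^{-1}(V)\subseteq V\subseteq U$.

\begin{lemma}\label{lem:bounds}
For all $\mu\in E$ and $U\in\OO(D)$,
\[
 f^2_*\mu(U)-ct\leq T_t(\mu)(U)\leq\mu(U)+ct.
\]
If $\mu(U)\leq t$, then $T_t(\mu)(U)=0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:small}, the first term of~\eqref{eq:T} lies between
$f^2_*\mu(U)-nt$ and $\mu(U)$, and the second between $0$ and $ct$.
Suppose that $\mu(U)\leq t$, and choose $W\in\LL$ with
$V\subseteq W\subseteq U$. Then $\mu(W)\leq t$, so
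$f^{-1}(V)\subseteq V\subseteq N$ and both terms vanish.
\end{proof}

The next lemma is the heart of the proof. Moving mass upward into $N$
decreases the first term of~\eqref{eq:T}, and the second term makes up
for the loss.

\begin{lemma}\label{lem:scott}
For each open $U$, the function $\mu\mapsto T_t(\mu)(U)$ on $E$ is
monotone and preserves directed suprema.
\end{lemma}
\begin{proof}
Let $\mu\leq\nu$, and put $V=f^{-1}(U)$ and $N=N_t(\nu)$. Then
$N\subseteq N_t(\mu)$. Restrictions decrease as the deleted set grows, so
\begin{equation}\label{eq:sameN}
 T_t(\mu)(U)\leq\mu^N(f^{-1}(V))+\kappa_t(\mu)\,\sigma^N(V).
\end{equation}
If $\sigma^N(V)=0$, then $M\cap V\subseteq N$, and hence
$f^{-1}(V)\subseteq N$ by~\eqref{eq:sandwich}. The right side
of~\eqref{eq:sameN} is then zero, so $T_t(\mu)(U)\leq T_t(\nu)(U)$.

Otherwise $\sigma^N(V)\geq1$. By~\eqref{eq:small} we have $N\in\LL$ and
$\mu(N)\leq\nu(N)\leq nt$. Thus, in passing from $\mu$ to $\nu$, the
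summand of $\kappa_t$ indexed by $N$ increases by $\nu(N)-\mu(N)$, while
no summand decreases. Using the first expression in~\eqref{eq:restrict},
we get
\[
 \mu^N(f^{-1}(V))-\nu^N(f^{-1}(V))
 \leq\nu(N)-\mu(N)
 \leq\bigl(\kappa_t(\nu)-\kappa_t(\mu)\bigr)\sigma^N(V).
\]
So the right side of~\eqref{eq:sameN} is at most $T_t(\nu)(U)$. This
proves monotonicity.

Now let $\mu_i\uparrow\mu$. For each $W\in\LL$, we have $\mu(W)>t$ if and
only if $\mu_i(W)>t$ for all large $i$. As $\LL$ is finite,
$N_t(\mu_i)=N_t(\mu)$ for all large $i$. With $N$ fixed, \eqref{eq:T} is
a continuous function of the values of $\mu$ on finitely many open sets.
Hence the increasing net $T_t(\mu_i)(U)$ converges to $T_t(\mu)(U)$.
\end{proof}

Averaging over thresholds now turns the excess $ct$ of
Lemma~\ref{lem:bounds} into a deficit.

\begin{proposition}\label{prop:average}
For every $\eps>0$ there are $\eta>0$ and a Scott-continuous map
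$T:E\to E$ such that
\begin{equation}\label{eq:key}
 \pos{f^2_*\mu(U)-\eps}\leq T(\mu)(U)\leq\pos{\mu(U)-\eta}
 \qquad(\mu\in E,\ U\in\OO(D)).
\end{equation}
\end{proposition}
\begin{proof}
Choose a positive integer $K$ with $4c/(K+3c)\leq\eps$, and put
\[
 T(\mu)=\frac1{K+3c}\sum_{k=1}^KT_{2^{-k}}(\mu),\qquad
 \eta=\frac{2^{-K}c}{K+3c}.
\]
Let $r=\mu(U)$. By Lemma~\ref{lem:bounds}, only the thresholds
$2^{-k}<r$ contribute to $T(\mu)(U)$. If $r\leq2^{-K}$, there are none,
and $T(\mu)(U)=0$. If $r>2^{-K}$, these thresholds have sum at most $2r$,
so
\[
 T(\mu)(U)\leq\frac{Kr+2cr}{K+3c}=r-\frac{cr}{K+3c}\leq r-\eta.
\]
This is the upper bound. It shows in particular that $T(\mu)\in E$, and
$T$ is Scott continuous by Lemma~\ref{lem:scott}. For the lower bound,
let $s=f^2_*\mu(U)\leq1$. As $\sum_k2^{-k}\leq1$, Lemma~\ref{lem:bounds}
gives
\[
 T(\mu)(U)\geq\frac{Ks-c}{K+3c}=s-\frac{3cs+c}{K+3c}\geq s-\eps,
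\]
and of course $T(\mu)(U)\geq0$.
\end{proof}

A uniform deficit is all that finite separation requires.

\begin{proposition}\label{prop:sep}
Let $Q:E\to E$ be Scott continuous. Suppose that, for some $\eta>0$, we
have $Q(\mu)(U)\leq\pos{f_*\mu(U)-\eta}$ for all $\mu\in E$ and
$U\in\OO(D)$. Then $Q^2$ is finitely separated.
\end{proposition}
\begin{proof}
Write $\mu\sim\nu$ if
$\lfloor\mu(W)/\eta\rfloor=\lfloor\nu(W)/\eta\rfloor$ for all $W\in\LL$.
This equivalence relation on $E$ has finitely many classes. Let
$\mu\sim\nu$. Given an open $U$, choose $W\in\LL$ with
$f^{-1}(U)\subseteq W\subseteq U$. Then
\[
 Q(\mu)(U)\leq\pos{\mu(W)-\eta}\leq\nu(W)\leq\nu(U).
\]
Thus $Q(\mu)\leq\nu$, and by symmetry $Q(\nu)\leq\mu$. It follows that
$Q^2(\mu)\leq Q(\nu)\leq\mu$. The valuations $Q(\nu)$, with one $\nu$
chosen from each class, therefore form a separator for $Q^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

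Let $D$ be a pointed FS-domain, and fix finitely separated maps
$f_i\uparrow\id_D$. Let $\HH$ be the set of Scott-continuous maps
$Q:E\to E$ for which there are an index $i$ and a number $\eta>0$ with
\begin{equation}\label{eq:H}
 Q(\mu)(U)\leq\pos{(f_i^2)_*\mu(U)-\eta}
 \qquad(\mu\in E,\ U\in\OO(D)).
\end{equation}

\begin{lemma}\label{lem:directed}
The set $\HH$ is directed, and its supremum is $\id_E$.
\end{lemma}
\begin{proof}
Given $j$ and $\eps>0$, apply Proposition~\ref{prop:average} to $f_j$
and put $Q_{j,\eps}=T\circ(f_j^2)_*$. By~\eqref{eq:key}, this map belongs
to $\HH$ and satisfies
\begin{equation}\label{eq:lower}
 Q_{j,\eps}(\mu)(U)\geq\pos{(f_j^4)_*\mu(U)-\eps}
 \qquad(\mu\in E,\ U\in\OO(D)).
\end{equation}
Two applications of Lemma~\ref{lem:squares}(a) give
$f_j^4\uparrow\id_D$.

Let $Q,Q'\in\HH$. Condition~\eqref{eq:H} persists when $i$ increases or
$\eta$ decreases, so it holds for $Q$ and $Q'$ with the same $i$ and
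$\eta$. By Lemma~\ref{lem:squares}(b), $f_i^2\leq f_j^4$ for some $j$.
Comparing~\eqref{eq:H} with~\eqref{eq:lower}, we find
$Q,Q'\leq Q_{j,\eta}$. Hence $\HH$ is directed.

Every member of $\HH$ is below $\id_E$. Since $(f_j^4)_*\mu\uparrow\mu$,
the right side of~\eqref{eq:lower} has supremum $\mu(U)$ over all $j$ and
$\eps$. Hence $\sup\HH=\id_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:directed} and~\ref{lem:squares}(a), the family
$\{Q^2:Q\in\HH\}$ is directed with supremum $\id_E$. Its members are
finitely separated by~\eqref{eq:H} and Proposition~\ref{prop:sep},
because $f_i^2\leq f_i$. Therefore $E=\Vsub(D)$ is an FS-domain.

Define $p:E\to\Vone(D)$ by $p(\mu)=\mu+(1-\mu(D))\delta_\bot$. The only
open set containing $\bot$ is $D$, so $p(\mu)(U)=\mu(U)$ for $U\neq D$,
while $p(\mu)(D)=1$. Thus $p$ is Scott continuous, and it fixes
$\Vone(D)$ pointwise. The restrictions to $\Vone(D)$ of the maps $pQ^2$,
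$Q\in\HH$, are then Scott continuous and form a directed family whose
supremum is the identity. If $\Gamma$ is a separator for $Q^2$, then
$p[\Gamma]$ is a separator for the restriction of $pQ^2$. So $\Vone(D)$
is an FS-domain as well.
\end{proof}

\end{document}
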